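\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{{\cal E}}
\newcommand{\G}{{\cal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{\textbf{The a-theorem and the 2-point function\\ of the stress-energy tensor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We bound from below the decrease of the $a$-anomaly in a unitary four-dimensional RG flow, and hence the change of the universal term in the entanglement entropy, by the 2-point function of the stress-energy tensor:
$a_{UV}-a_{IR}\geq\frac{1}{49}\int_0^\infty\frac{dq}{q}\,(q\,\partial_q c)^2/c$.
Here $c(q)$ is the running central charge defined by the spin-2 spectral density. Any running of $c$, in either direction, thus forces a definite decrease of $a$. The spin-0 spectral integral proposed earlier for this role gives no lower bound. The derivation is non-perturbative and assumes standard properties of the averaged null energy.
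\end{abstract}

\section{Introduction}

In two dimensions the irreversibility of the Renormalization Group (RG) flow can be read off from a 2-point function. The decrease of the central charge found by Zamolodchikov \cite{Zam} is an integral of the spectral density of the stress-energy tensor \cite{CFL}. In four dimensions the trace anomaly has two coefficients,
\begin{equation}
\la\Theta\ra=\frac{1}{16\pi^2}\left(c\,W^2-a\,E_4\right),\qquad \Theta=T^\mu_{\ \mu}\, ,
\end{equation}
with $a=1/360$ and $c=1/120$ for a free scalar. The inequality $\Delta a=a_{UV}-a_{IR}\geq0$ was conjectured by Cardy \cite{Cardy} and derived by Komargodski and Schwimmer from a 4-point function \cite{KS}.

Solodukhin \cite{Sol} identified $\Delta a$ with a coefficient in the entanglement entropy of a plane in a dilaton background. He argued that this coefficient is a moment of the spin-0 spectral density, so that a 2-point function would again account for the irreversibility. His formula holds for a free scalar but, as he noted, fails for a free fermion.

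The a-theorem has since been obtained from strong subadditivity by Casini, Test\'e and Torroba \cite{CTT}, and from the averaged null energy condition (ANEC) by Hartman and Mathys \cite{HM1}. Hartman, Mathys and Stergiou \cite{HMS} refined the latter argument and constructed a monotonic $a$-function from a 3-point function. There are also sum rules of indefinite sign for $\Delta c-\Delta a$ \cite{KKPS,HM2}, and it was suggested in \cite{HM2} that $\Delta a$ and $\Delta c$ are not independent. At a fixed point, the ANEC is known to limit the first-order change of $c$ under a marginal perturbation \cite{CMT}. As far as we know, no lower bound on $\Delta a$ in terms of the 2-point function has been obtained.

In this note we derive one. Write the spin-2 spectral density of $\la T_{\mu\nu}T_{\alpha\beta}\ra$ as $s^2C(s)/8\pi^2$, so that $C=c$ in a conformal theory, and define
\begin{equation}
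c(q)=\int_0^\infty ds\,\frac{q^2\,C(s)}{(s+q^2)^2}\, .
\label{cq}
\end{equation}
This function interpolates between $c_{IR}$ at $q=0$ and $c_{UV}$ at $q=\infty$, and need not be monotonic. A dot will denote the derivative with respect to $\ell=\ln q$. Our main result is
\begin{equation}
\boxed{\ a_{UV}-a_{IR}\ \geq\ \frac{1}{49}\,I\, ,\qquad I=\int_{-\infty}^{\infty}d\ell\ \frac{\dot c^{\,2}}{c}\ }
\label{main}
\end{equation}
It follows from a second inequality. We construct a non-decreasing function $a(q)$, equal to $a_{IR}$ and $a_{UV}$ at the two ends, such that
\begin{equation}
\int_{-\infty}^{\infty}d\ell\ \frac{(\dot c-\dot a)^2}{c}\ \leq\ 64\ln2\ \Delta a\, .
\label{main2}
\end{equation}

The theories considered are unitary and Poincar\'e invariant. They flow from a UV conformal theory, under relevant or marginally relevant couplings, to an IR conformal theory, which may be empty. We use two assumptions on light-ray operators, stated as (A) and (B) in section 3. The level of rigor is that of \cite{HM1,HM2,HMS}, not that of axiomatic field theory.

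The idea is to express $c(q)$ as a matrix element of the null energy between a state created by $\Theta$ and a state created by the spin-2 part of $T_{\mu\nu}$. The second state has infinite norm, so the Schwarz inequality gives nothing directly. However, the null energy is itself a component of $T_{\mu\nu}$. The symmetry between the two stress tensors lets us move the whole scale derivative onto the spin-2 state, which then becomes normalizable.

The paper is arranged as follows. Section 2 recalls the dilaton entropy and shows that the spin-0 moment cannot bound it from below. Section 3 collects the properties of the energy flux through a null plane. The formula for $c(q)$ is obtained in section 4, first for a free field and then in general. The inequalities are proved in section 5, and their consequences for the running of $c$ are given in section 6. Section 7 concludes.

\section{The dilaton entropy and the 2-point function}

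\subsection{The dilaton entropy}

Couple the theory to the metric $e^{-2\tau}g_{\mu\nu}$. Anomaly matching \cite{KS} fixes the following term in the Euclidean low energy action,
\begin{equation}
W\supset\frac{\Delta a}{4\pi^2}\int d^4x\sqrt g\;G^{\mu\nu}\partial_\mu\tau\,\partial_\nu\tau\, ,
\label{WZ}
\end{equation}
where $G^{\mu\nu}$ is the Einstein tensor. On a cone this term gives the entropy of a plane $\Sigma$ found in \cite{Sol},\footnote{The anomaly coefficients of \cite{Sol} are $4/\pi^2$ times ours.}
\begin{equation}
S(\tau)\supset\frac{\Delta a}{2\pi}\int_\Sigma(\partial_\Sigma\tau)^2\, .
\label{Stau}
\end{equation}
The same number governs the entropy of a sphere of radius $r$, which contains $-4a\ln r$ at a fixed point \cite{Sol08}.

\subsection{The spectral densities}

In the rest frame of an intermediate state only the spatial components of $T_{\mu\nu}|0\ra$ survive. They decompose as $T_{ab}=S_{ab}+\frac13\delta_{ab}\Theta$, $a,b=1,2,3$, with $S_{ab}$ traceless. Spectral densities are normalized so that a Euclidean correlator is $\int ds\,\rho(s)/(s+p^2)$, up to subtractions. The density of $\Theta$ is denoted by $\rho_0(s)$. That of $S_{ab}$ is \cite{CFL,Kar}
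\begin{equation}
\left(\tfrac12\delta_{ac}\delta_{bd}+\tfrac12\delta_{ad}\delta_{bc}-\tfrac13\delta_{ab}\delta_{cd}\right)\frac{s^2C(s)}{8\pi^2}\, ,\qquad C(s)\geq0\, .
\label{rho2}
\end{equation}
It is unaffected by improvement terms. The function (\ref{cq}) is smooth, positive and bounded, and differentiation under the integral gives
\begin{equation}
|\dot c|\leq2c\, .
\label{slope}
\end{equation}

\subsection{The spin-0 moment gives no lower bound}

In our normalization the formula proposed in \cite{Sol} reads
\begin{equation}
\Delta a\overset{?}{=}\frac{4\pi^2}{3}\int_0^\infty\frac{ds}{s^3}\,\rho_0(s)\, .
\label{old}
\end{equation}
For a Dirac fermion it gives $6/360$ in place of $11/360$. This moment in fact measures the flow of the $\Box R$ term in the anomaly \cite{Ans,PZ}.

One might hope to keep (\ref{old}) as a lower bound, perhaps with a smaller coefficient. To see that this is impossible, perturb a conformal scalar by the potential $\frac12m^2(\phi-f)^2$. In terms of $\phi'=\phi-f$ the trace is $\Theta=m^2f\phi'-m^2\phi'^2$. The linear term adds $m^4f^2\delta(s-m^2)$ to $\rho_0$, and the right-hand side of (\ref{old}) becomes
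\begin{equation}
\frac1{360}+\frac{4\pi^2f^2}{3m^2}\, .
\end{equation}
This is arbitrarily large, while $\Delta a=1/360$ for every $f$. We therefore turn to the spin-2 density.

\section{Properties of the energy flux through a null plane}

\subsection{The light-ray operators}

We use the metric $ds^2=-2dx^+dx^-+dx_\perp^2$ and treat $x^+$ as time. The averaged null energy on the plane $x^+=0$ is
\begin{equation}
\E(x_\perp)=\int dx^-\,T^{++}(0,x^-,x_\perp)\, .
\end{equation}
Its integral over $x_\perp$ is the momentum $P^+$. Its first moments $P^+X^i=\int d^2x\,x^i\E$, $i=1,2$, are the Lorentz generators of null rotations. Our first assumption is the following.

\medskip\noindent
{\bf (A)} \emph{The operators $\E(x_\perp)$ are non-negative, annihilate the vacuum and commute with each other.}
\medskip

\noindent Positivity is the ANEC \cite{FLPW,HKT}. Commutativity on a common null plane is derived in \cite{CTTnull,CS} and, for conformal theories, in \cite{KKSZ}.

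By (A) all $\E(x_\perp)$ can be diagonalized together. On their joint spectrum
\begin{equation}
d\mu(b)=\frac{1}{P^+}\,\E(X+b)\,d^2b
\end{equation}
is a probability measure on the plane with zero mean. It is the distribution of the flux about its centroid. This description appears in the work of OpenAI on scale and conformal invariance, reviewed in \cite{Nak}; see also \cite{HMS}. We need the operator
\begin{equation}
\hat\mu(q)=\int e^{iqb_1}d\mu(b)\, .
\end{equation}

\subsection{The states created by the stress-energy tensor}

As usual in light-front kinematics \cite{BPP}, a state is specified by $(P^+,P_\perp)$ and a vector in an internal Hilbert space. The mass operator $M^2$, the rotations of the transverse plane and $\hat\mu(q)$ all act on this internal space. For a local operator $O$, let $|O\ra$ be the internal vector of $O(0)|0\ra$ at $P_\perp=0$. It is normalized so that $\la O|g(M^2)|O\ra=\int ds\,\rho_O(s)g(s)$. For a scalar this vector is the same at every $P_\perp$.

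Define $|\psi\ra=M^{-2}|\Theta\ra$. In the rest frame $P^+=M/\sqrt2$, $T^{+1}=T^{31}/\sqrt2$ and $T^{++}=T^{33}/2$. Therefore
\begin{align}
|\tfrac12(T^{11}-T^{22})\ra&=|v_2\ra\, , & |v_2\ra&=\tfrac12|S_{11}-S_{22}\ra\, ,\nonumber\\
|T^{+1}/P^+\ra&=|v_1\ra\, , & |v_1\ra&=M^{-1}|S_{31}\ra\, ,\label{states}\\
|T^{++}/(P^+)^2\ra&=|v_0\ra+\tfrac13|\psi\ra\, , & |v_0\ra&=M^{-2}|S_{33}\ra\, .\nonumber
\end{align}
The vector $v_h$ contains only the helicities $\pm h$. By (\ref{rho2}) the spectral densities are
\begin{equation}
\rho_{v_2}=\frac{s^2C(s)}{16\pi^2}\, ,\qquad \rho_{v_1}=\frac{s\,C(s)}{16\pi^2}\, ,\qquad \rho_{v_0}=\frac{C(s)}{12\pi^2}\, .
\label{dens}
\end{equation}

\subsection{The sum rule for the a-anomaly}

Let $d\nu(b)=\la\psi|d\mu(b)|\psi\ra$. This is a positive, rotation invariant measure. In our notation the sum rule of Hartman and Mathys \cite{HM1}, in the form given in \cite{HMS}, is
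\begin{equation}
\Delta a=\pi^2\int b^2\,d\nu(b)\, .
\label{HM}
\end{equation}
We check its normalization below. The norm of $\psi$ may diverge in the UV, but (\ref{HM}) says that $(\int b^2d\mu)^{1/2}\psi$ is normalizable. Since $|\hat\mu(q)-1|^2\leq q^2\int b^2d\mu$, the vector
\begin{equation}
|\Phi_q\ra=(\hat\mu(q)-1)|\psi\ra
\end{equation}
is normalizable too. It is continuous in $q$ and tends to zero as $q\to0$. We also set
\begin{equation}
F(q)=\la\psi|\Phi_q\ra=\int\big(J_0(q|b|)-1\big)\,d\nu(b)\, .
\label{F}
\end{equation}

\subsection{The 3-point function}

Put the theory on the metric $e^{2\sigma}(\eta_{\mu\nu}+h_{\mu\nu}+h'_{\mu\nu})$, where
\begin{equation}
\sigma=e^{ik\cdot x}\, ,\qquad h'_{\mu\nu}=n_\mu n_\nu\,e^{ip'\cdot x}\, ,\qquad h_{\mu\nu}=\epsilon_{\mu\nu}\,e^{-iP\cdot x}\, .
\end{equation}
Here $n$ is the null vector with $n\cdot x=x^+$, and $P=k+p'$. We choose the momenta so that
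\begin{equation}
k^2=0\, ,\qquad p'^+=0\, ,\quad p'_\perp=(q,0)\, ,\qquad P^+>0\, ,\quad P_\perp=0\, ,\quad P^2=Q^2>0\, .
\label{kin}
\end{equation}
Let $\Gamma$ be the term in the Lorentzian effective action, per unit volume, that is linear in each of the three sources. We write it as
\begin{equation}
\Gamma=\tfrac12(P^+)^2\,H[\epsilon_{\mu\nu}T^{\mu\nu}]\, ,
\end{equation}
which defines $H[O]$ for any component $O$ of the stress tensor. The cosmological and Einstein counterterms are chosen to cancel the corresponding terms of the low energy action. Then $\la T_{\mu\nu}\ra=0$, and $\la T_{\mu\nu}\Theta\ra$ vanishes at null momentum.

Because $p'^+=0$, the source $h'$ couples to $\E$. Our second assumption concerns this correlator.

\medskip\noindent
{\bf (B)} \emph{Apart from contact terms, the time-ordered correlator of $O$, $\E$ and $\Theta$ is given by the Wightman functions ordered in $x^+$, whose Fourier integrals converge. The 3-point function is continuous as the momentum of $\Theta$ goes to zero.}
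\medskip

\noindent The first part is how (\ref{HM}) itself is derived. It is used for $O=\Theta$ in \cite{HM1,HMS} and for $O=T^{ij}$ at small momenta in \cite{HM2}. We apply it at spacelike $P$ and also to $T^{+i}$ and $T^{++}$. The second part expresses the decoupling of $\Theta$ at the IR fixed point.

Since $\E$ annihilates the vacuum and states have positive $P^+$, only the ordering $O\,\E\,\Theta$ contributes. The source $h'$ adds $-\frac12\int d^2x\,e^{ip'\cdot x}\E$ to the Hamiltonian $P^-$. It therefore changes the inverse propagator $M^2+p^2$ by $-(P^+)^2\hat\mu(q)$. First-order perturbation theory gives
\begin{equation}
H[O]=\la O|R_Q\,\hat\mu(q)|\psi\ra+\text{contact terms}\, ,\qquad R_Q=\frac1{M^2+Q^2}\, .
\label{H}
\end{equation}

As a check, take $\epsilon_{\mu\nu}=2\eta_{\mu\nu}$ and $Q=0$. At order $q^2$, (\ref{H}) contributes $-\frac14(P^+)^2q^2\int b^2d\nu$ to $\Gamma$. The Lorentzian form of (\ref{WZ}) has the opposite sign to the Euclidean one, and with $G_{++}=\frac12q^2h'_{++}$ it contributes $-\Delta a\,(P^+)^2q^2/4\pi^2$. Equating the two gives (\ref{HM}).

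The amplitudes we need are
\begin{equation}
f_2=\frac{H[T^{11}-T^{22}]}{2q^2}\, ,\qquad f_1=\frac{H[T^{+1}/P^+]}{q^3}\, ,\qquad f_0=\frac{H[\Theta+3Q^2T^{++}/(P^+)^2]}{2q^2}\, .
\label{fdef}
\end{equation}
They are functions of $(Q,q)$. Each of the three polarizations is orthogonal to $\eta^{\mu\nu}-P^\mu P^\nu/Q^2$, and so is transverse and traceless up to a pure gauge term. The contact terms are of three kinds; compare \cite{HM2,HMS}.

(i) If $O$ and $\Theta$ coincide away from the light ray, the term vanishes because $\E|0\ra=0$.

(ii) If all three operators coincide, the term in $\Gamma$ is a polynomial of degree at most four in the momenta. The same holds if only $O$ and $\E$ coincide, since the remaining 2-point function is evaluated at $k^2=0$. Boost invariance requires one factor $P^+$ for each upper index $+$. Rotation invariance then leaves only $q^2$ in the first numerator of (\ref{fdef}), $q$ in the second, and $1$, $Q^2$, $q^2$ in the third.

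(iii) If $\E$ and $\Theta$ coincide, we get a 2-point function of $O$ with a local operator occurring in the variation of $\Theta$ under $h'$. This variation has dimension at most four. For our polarizations the result is again a polynomial, unless the operator has a spin-2 component. By the unitarity bounds the only such possibility is a symmetric tensor of dimension four, contracted with $h'_{\mu\nu}$ without derivatives. Its contribution is independent of $q$ and so has helicity zero.

Now write $\hat\mu\psi=\psi+\Phi_q$ in (\ref{H}), and note that (\ref{states}) gives
\[
R_Q|\Theta+3Q^2T^{++}/(P^+)^2\ra=|\psi\ra+3Q^2R_Q|v_0\ra\, .
\]
We obtain
\begin{align}
f_2(Q,q)&=q^{-2}\la v_2|R_Q|\Phi_q\ra+\kappa_2\, ,\nonumber\\
f_1(Q,q)&=q^{-3}\la v_1|R_Q|\Phi_q\ra+\kappa_1q^{-2}\, ,\label{f}\\
f_0(Q,q)&=\frac1{2q^2}\Big(F(q)+3Q^2\la v_0|R_Q|\Phi_q\ra+\chi(Q^2)\Big)+\kappa_0\, .\nonumber
\end{align}
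The $\kappa_h$ are constants. The function $\chi$, bounded at small $Q$, collects the terms independent of $q$, including $\la\psi|\psi\ra$ and its counterterm. We shall see that $\chi=0$.

\section{Analysis of the 3-point function}

This section establishes two exact relations,
\begin{gather}
f_h(Q,q)=f_h(q,Q)\, ,\qquad h=0,1,2\, ,\label{cross}\\[4pt]
c(q)=8\pi^2\big(f_2+2q^2f_1+f_0\big)\big|_{Q=q}\, .\label{soft}
\end{gather}

\subsection{A free scalar field}

We begin with an example, which tests (\ref{f}) and the normalizations. The internal two-particle states of a free scalar of mass $m$ are functions of a momentum fraction $x=1-\bar x$ and a transverse momentum $l$. The measure is $dx\,d^2l/(32\pi^3x\bar x)$, and $M^2=(l^2+m^2)/x\bar x$. The wave functions $O(x,l)$ are
\[
\Theta=-2m^2,\quad \frac{T^{11}-T^{22}}2=l_1^2-l_2^2\, ,\quad \frac{T^{+1}}{P^+}=(2x-1)l_1\, ,\quad \frac{T^{++}}{(P^+)^2}=\frac13-2x\bar x\, .
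\]
The flux operator acts by $(\hat\mu\psi)(x,l)=x\,\psi(x,l-\bar xp'_\perp)+\bar x\,\psi(x,l+xp'_\perp)$. Combining the two denominators in (\ref{H}) with a Feynman parameter, we find
\begin{equation}
\la O|R_Q\hat\mu|\psi\ra=-\frac{m^2}{8\pi^2}\int d\alpha\,d\beta\ \frac{\alpha^2\,O(\alpha,\beta p'_\perp)}{D}\, ,\qquad D=m^2+\gamma(\alpha Q^2+\beta q^2)\, ,
\end{equation}
where $\alpha$, $\beta$ and $\gamma=1-\alpha-\beta$ are positive. Set $\kappa_h=\chi=0$. Then
\[
8\pi^2f_2=-m^2\int d\alpha\,d\beta\,\frac{\alpha^2\beta^2}{D}\, ,
\]
which is visibly symmetric. Using $\la\psi|\psi\ra=m^2/48\pi^2$, the right-hand side of (\ref{soft}) becomes
\[
-m^2\int d\alpha\,d\beta\ \frac{\alpha^2\left[\beta^2+2(2\alpha-1)\beta+\frac12-3\alpha(1-\alpha)+\gamma(1-\gamma)\right]}{m^2+\gamma(1-\gamma)q^2}\, .
\]
At fixed $w=1-\gamma$ the numerator integrates to $\frac12w^5-\frac7{12}w^4+\frac16w^3$. With $w=(1+z)/2$, the part of this polynomial that is even in $z$ is $z^4/24$. The result is
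\begin{equation}
-\frac1{24}\int_0^1dz\,\frac{4m^2z^4}{4m^2+(1-z^2)q^2}\, .
\label{free}
\end{equation}
On the other hand, this theory has $C(s)=\frac1{120}(1-4m^2/s)^{5/2}$. An integration by parts in (\ref{cq}) shows that (\ref{free}) equals $c(q)-c_{UV}$ for all $q$. The remaining constant is supplied by the local anomaly term, $8\pi^2(\kappa_0+\kappa_2)=c_{UV}$.

\subsection{The general case: crossing symmetry}

Take $\epsilon_{\mu\nu}=\epsilon_\mu\epsilon_\nu$ with
\begin{equation}
\epsilon=P-\frac{Q^2}{P^+}\,n-Q\,e\, ,
\end{equation}
where $e=(\cos\varphi,\sin\varphi)$ is a transverse unit vector. Then $\epsilon^2=\epsilon\cdot P=0$ and $\epsilon\cdot n=P^+$. Thus $h$ and $h'$ are waves of the same type: each has a null polarization vector orthogonal to a spacelike momentum.

Terms of the form $P_{(\mu}\xi_{\nu)}$ may be dropped from $\epsilon_{\mu\nu}$. Indeed, the diffeomorphism Ward identity expresses their contribution through two 2-point functions. One is $\la T_{\mu\nu}\Theta\ra$ at the null momentum $k$. The other couples $\Theta$ to the transverse traceless wave $h'$. Both vanish.

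We may therefore omit $P$ from $\epsilon$. We may also use the conservation law in the form $T^{11}+T^{22}=\Theta+Q^2T^{++}/(P^+)^2$. Let $\G$ be the part of $2\Gamma/(\epsilon\cdot n)^2$ that is even in $\varphi$, which is its parity-even part. Expanding $\epsilon_\mu\epsilon_\nu T^{\mu\nu}$ gives
\begin{equation}
\G=Q^2q^2\left(f_2\cos2\varphi+2Qq\,f_1\cos\varphi+f_0\right).
\label{G}
\end{equation}

The quantity $\G$ is a Lorentz scalar, and it is unchanged when either polarization vector is rescaled. It can thus depend only on $Q^2$, $q^2$ and one further invariant. Using $P\cdot k=(Q^2-q^2)/2$ and $k_\perp=-(q,0)$, this invariant is
\begin{equation}
\frac{(\epsilon\cdot k)(n\cdot k)}{\epsilon\cdot n}=-\frac12\left(Q^2+q^2-2Qq\cos\varphi\right).
\label{inv}
\end{equation}
The effective action is symmetric under the exchange of $h$ and $h'$. The exchange interchanges $Q$ and $q$ and preserves the left-hand side of (\ref{inv}), so it preserves $\cos\varphi$. Each Fourier coefficient of (\ref{G}) is therefore symmetric. This proves (\ref{cross}).

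It follows that $\chi=0$. By (\ref{f}), $2q^2f_0(Q,q)\to\chi(Q^2)$ as $q\to0$. By (\ref{cross}) the same quantity equals $2q^2f_0(q,Q)$. This tends to zero, because $\|q^2R_qv_0\|^2=q^2c(q)/12\pi^2$.

\subsection{The general case: the running central charge}

Now put $Q=q$ and $\varphi=0$. Then $\epsilon=k$, and $p'$ is orthogonal to both $k$ and $n$. A boost in the plane of $k$ and $n$ leaves $p'$ fixed and acts by
\[
k\to\lambda k\, ,\qquad\epsilon\to\lambda\epsilon\, ,\qquad n\to n/\lambda\, .
\]
The rescaling of the polarizations does not affect $\G$. Hence $\G$ is unchanged if we replace $k$ by $\lambda k$, keeping $p'$, $\epsilon$ and $n$ fixed. Letting $\lambda\to0$ and using (B), we can compute it with a constant $\sigma$.

At $\sigma=0$, by (\ref{rho2}), the term in the effective action bilinear in $h$ and $h'$ is
\begin{equation}
\Gamma_2(q)=(\epsilon\cdot n)^2\,\frac{q^4}{32\pi^2}\left[\int_0^\infty ds\,C(s)\left(\frac1{s+q^2}-\frac1{s+q_0^2}\right)+\text{const}\right],
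\end{equation}
where $q_0$ is a subtraction point. Our counterterms have removed the terms of order $q^0$ and $q^2$. A constant $\sigma$ rescales the coordinates and changes $\Gamma_2(q)$ into $e^{4\sigma}\Gamma_2(e^{-\sigma}q)$. Therefore
\[
\Gamma=(4-q\partial_q)\Gamma_2=(\epsilon\cdot n)^2\,\frac{q^4c(q)}{16\pi^2}\, .
\]
Comparison with (\ref{G}) proves (\ref{soft}). This relation extends the sum rule for $\Delta c$ of \cite{HM2} to every scale.

\section{Analysis of the RG flow}

\subsection{An inequality for the flux}

We first show that $\Delta a$ controls the vectors $\Phi_q$ at all scales together:
\begin{equation}
\int_0^\infty\frac{dq}{q^3}\,\|\Phi_q\|^2\leq\frac{\ln2}{2\pi^2}\,\Delta a\, .
\label{flux}
\end{equation}
It is enough to prove that every probability measure on the line with zero mean satisfies
\begin{equation}
\int_0^\infty\frac{dq}{q^3}\,|\hat\mu(q)-1|^2\leq\ln2\int b_1^2\,d\mu\, .
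\label{lemma}
\end{equation}
Indeed, by (A) this is then an operator inequality. Its expectation value in $\psi$ is (\ref{flux}), by rotation invariance and (\ref{HM}).

Consider first a measure with weight $x$ at $\bar xr$ and weight $\bar x=1-x$ at $-xr$. Its variance is $x\bar xr^2$, and
\[
|\hat\mu-1|^2=2x(1-\cos q\bar xr)+2\bar x(1-\cos qxr)-2x\bar x(1-\cos qr)\, .
\]
As $\delta\to0$ we have $\int_\delta^\infty dq\,q^{-3}(1-\cos qb)=\frac12b^2(\text{const}-\ln\delta|b|)+o(1)$. The constants and the cutoff cancel among the three terms. The left-hand side of (\ref{lemma}) is then
\[
x\bar xr^2\,(-x\ln x-\bar x\ln\bar x)\leq x\bar xr^2\ln2\, .
\]

A general measure with zero mean is an average of such two-point measures and of the point mass at the origin. Explicitly, as in the Skorokhod embedding, the measure supported on $\{-u,v\}$, with $u,v>0$, enters with weight $(u+v)\,d\mu(-u)\,d\mu(v)/\int_{b_1>0}b_1\,d\mu$. The left-hand side of (\ref{lemma}) is convex in $\mu$ and the right-hand side is linear, so (\ref{lemma}) holds in general.

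\subsection{A monotonic a-function}

Define
\begin{equation}
A(x)=\frac{4(1-J_0(x))}{x^2}\, ,\qquad B(x)=2x^2\int_x^\infty\frac{dy}{y^3}\,A(y)\, .
\end{equation}
Then $B(0)=1$, $B(\infty)=0$ and $xB'=2(B-A)$.

The function $B$ is non-increasing. For $x\geq2\pi$ the standard estimate $|J_0(x)|\leq\sqrt{2/\pi x}$ gives $\frac23\leq1-J_0\leq\frac43$, and hence $B\leq8/(3x^2)\leq A$. For $x\leq2\pi$ the function $A$ decreases, being the average over $\theta$ of $8x^{-2}\sin^2(\frac12x\cos\theta)$. Since $\big((A-B)/x^2\big)'=A'/x^2$, the inequality $A\geq B$ extends from $x=2\pi$ down to zero.

It follows that
\begin{equation}
a(q)=a_{UV}-\pi^2\int b^2B(q|b|)\,d\nu(b)
\end{equation}
rises monotonically from $a_{IR}$ to $a_{UV}$. It is a smoothed version of the $a$-function of \cite{HMS}, in which $B$ is a step function. The smoothing is chosen so that, by (\ref{F}),
\begin{equation}
\dot a-2a=-\frac{8\pi^2}{q^2}\,F(q)-2a_{UV}\, .
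\label{adot}
\end{equation}

\subsection{The lower bound}

We take real parts in (\ref{soft}) and write it as
\begin{equation}
c-a=V+U\, ,\qquad V=8\pi^2\re f_2\, ,\qquad U=8\pi^2\re(f_0+2q^2f_1)-a\, ,
\end{equation}
with all amplitudes at $Q=q$. The crossing relation (\ref{cross}) gives
\begin{equation}
\frac{d}{d\ell}f_h(q,q)=4q^2\,\frac{\partial f_h}{\partial Q^2}\Big|_{Q=q}\, .
\end{equation}
This is the essential step: in (\ref{f}) the derivative acts only on the explicit $Q$-dependence and leaves $\Phi_q$ alone. With $R=R_q$ we find
\begin{align*}
\dot f_2&=-4\la v_2|R^2|\Phi_q\ra\, ,\\
(\partial_\ell-2)(2q^2f_1)&=-8q\la v_1|R^2|\Phi_q\ra\, ,\\
(\partial_\ell-2)f_0&=3\la v_0|(M^2-q^2)R^2|\Phi_q\ra-q^{-2}F(q)-2\kappa_0\, .
\end{align*}
The term with $F$ cancels in $\dot U-2U$ by (\ref{adot}). Hence
\begin{equation}
\dot V=8\pi^2\re\la\xi|\Phi_q\ra\, ,\qquad \dot U-2U=Z+\text{const}\, ,\qquad Z=8\pi^2\re\la\xi'|\Phi_q\ra\, ,
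\label{ode}
\end{equation}
where
\[
\xi=-4R^2v_2\, ,\qquad \xi'=R^2\big(3(M^2-q^2)v_0-8q\,v_1\big)\, .
\]

The norms of these vectors are fixed by the 2-point function. From (\ref{dens}),
\begin{align*}
\|\xi\|^2&=\frac1{\pi^2}\int ds\,C(s)\,\frac{s^2}{(s+q^2)^4}\leq\frac{c(q)}{\pi^2q^2}\, ,\\
\|\xi'\|^2&=\frac1{\pi^2}\int ds\,C(s)\,\frac{\frac34(s-q^2)^2+4sq^2}{(s+q^2)^4}\leq\frac{c(q)}{\pi^2q^2}\, .
\end{align*}
The two vectors are orthogonal, since they have different helicities. Bessel's inequality gives $(\dot V^2+Z^2)/c\leq64\pi^2\|\Phi_q\|^2/q^2$. Integrating and using (\ref{flux}), we get
\begin{equation}
\int d\ell\ \frac{\dot V^2+Z^2}{c}\leq32\ln2\ \Delta a\, .
\label{VZ}
\end{equation}

It remains to replace $Z$ by $\dot U$. Since $c$ is bounded, $\dot V$ and $Z$ are square integrable. So $V$, and with it $U=c-a-V$, grows at most like $\sqrt\ell$ as $\ell\to\infty$. This excludes the homogeneous solution $e^{2\ell}$ of (\ref{ode}). Thus $U$ differs by a constant from
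\[
U_*(\ell)=-\int_0^\infty du\,e^{-2u}Z(\ell+u)\, ,
\]
which obeys $\dot U_*-2U_*=Z$ and vanishes as $\ell\to\infty$. We have the identity
\begin{equation}
\frac{Z^2}{c}=\frac{\dot U_*^2}{c}+\frac{2U_*^2}{c}\Big(2-\frac{\dot c}{c}\Big)-\frac{d}{d\ell}\Big(\frac{2U_*^2}{c}\Big)\, .
\end{equation}
The second term is non-negative by (\ref{slope}). Since $c_{UV}>0$, the integral of the last term from $\ell_0$ to $\infty$ equals $2U_*^2/c$ at $\ell_0$, which is also non-negative. Letting $\ell_0\to-\infty$ gives $\int d\ell\,\dot U^2/c\leq\int d\ell\,Z^2/c$. Together with (\ref{VZ}) and $(\dot c-\dot a)^2\leq2\dot V^2+2\dot U^2$, this proves (\ref{main2}).

Finally, restrict the integral $I$ to a finite range of $\ell$. Using $\dot a\geq0$, (\ref{slope}), the Schwarz inequality and (\ref{main2}), we have
\[
I=\int d\ell\,\frac{\dot c}{c}\,\dot a+\int d\ell\,\frac{\dot c}{c}\,(\dot c-\dot a)\leq2\Delta a+8\sqrt{I\,\Delta a\,\ln2}\, .
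\]
Solving this quadratic inequality and then removing the restriction, we obtain
\begin{equation}
I\leq\left(4\sqrt{\ln2}+\sqrt{16\ln2+2}\right)^2\Delta a\leq49\,\Delta a\, ,
\end{equation}
which is (\ref{main}).

\subsection{Remarks}

\noindent{\bf 1.} For the entanglement entropy, (\ref{main}) says that the coefficient of $\int_\Sigma(\partial_\Sigma\tau)^2$ in (\ref{Stau}) is at least $I/98\pi$. For a sphere, let $\Delta S(r)$ be the entropy minus that of the UV theory. Strong subadditivity gives $r\Delta S'-r^2\Delta S''\geq0$, and this combination tends to $8\Delta a$ at large $r$ \cite{CTT}. By (\ref{main}) the limit is at least $8I/49$.

\medskip
\noindent{\bf 2.} The proof needs less than (B). Only the $Q$-derivatives of the expressions (\ref{f}) for $f_1$ and $f_2$ were used. Each of them may therefore have a subtraction term, an arbitrary function of $q$. Apart from $F(q)$, which is finite by (\ref{HM}), every matrix element in section 5.3 is a scalar product of normalizable vectors.

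\medskip
\noindent{\bf 3.} The two sides of (\ref{main}) can be of the same order in a short flow. Let the perturbation have dimension $4-\varepsilon$, and let the IR fixed point lie at a coupling of order $\varepsilon$. In conformal perturbation theory $\Delta a\sim\varepsilon^3$. If the perturbing operator has a non-zero 3-point function with two stress tensors, then $c$ changes at first order in the coupling \cite{CMT}. In that case $\dot c\sim\varepsilon^2$ over a range $1/\varepsilon$ of $\ell$, and $I\sim\varepsilon^3$ as well.

\medskip
\noindent{\bf 4.} We do not claim that $1/49$ is the best constant, and free fields are far from saturating it. For a massive free field $c(q)/c_{UV}$ is an average of functions $q^2/(q^2+s)$, each of which has $I=1$. By convexity $I\leq c_{UV}$. For a scalar the bound thus accounts for at most $3/49$ of $\Delta a$.

\section{How fast can the central charge c run?}

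Positivity of $C(s)$ allows $c(q)$ to grow towards the IR like $1/q^2$ over an arbitrarily long range. The inequality (\ref{main}) is much more restrictive. Since $I=4\int d\ell\,(\partial_\ell\sqrt c)^2$, the Schwarz inequality gives, for any $q_1<q_2$,
\begin{equation}
\Big|\sqrt{c(q_2)}-\sqrt{c(q_1)}\Big|\leq\frac72\sqrt{\Delta a\,\ln\frac{q_2}{q_1}}\, .
\end{equation}
At a given $\Delta a$, therefore, $c$ grows at most linearly in the logarithm of the scale. If $\Delta a=0$, then $c(q)$ is constant and the spin-2 spectral density is exactly that of a conformal theory.

The anomaly $a$ can be eliminated altogether. The conformal collider bounds $\frac13c\leq a\leq\frac{31}{18}c$ \cite{HofMal} give $\Delta a\leq\frac{31}{18}c_{UV}$, so that
\begin{equation}
\int d\ell\ \frac{\dot c^{\,2}}{c}\leq85\,c_{UV}\, .
\end{equation}
This is a constraint on the 2-point function alone. For example, if a flow follows an approximate cycle on which $c(q)$ oscillates, each period adds a fixed amount to $I$, and the number of periods is bounded.

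In a gapped theory we also get a bound that is linear in the spectral density, as (\ref{old}) was meant to be. Suppose that $C(s)=0$ for $s<s_0$. Put $y=q^2/(q^2+s_0)$ and $\omega=2(1-2y)$, and use $\dot c^{\,2}/c\geq2\omega\dot c-\omega^2c$ in the range $y\leq\frac12$. An integration by parts produces no boundary terms, since $c$ vanishes at one end and $\omega$ at the other. Inserting (\ref{cq}), we find
\[
I\geq s_0\int_{s_0}^\infty ds\,C(s)\int_0^{1/2}dy\,\frac{16y(1-y)-2}{\big(s(1-y)+s_0y\big)^2}\, .
\]
The numerator and the inverse of the denominator are both non-decreasing in $y$. By Chebyshev's integral inequality we may replace the numerator by its mean value $2/3$. The result is
\begin{equation}
\Delta a\geq\frac2{147}\int_{s_0}^\infty ds\ \frac{s_0\,C(s)}{s\,(s+s_0)}\, .
\label{linear}
\end{equation}
Every spin-2 state created by the stress tensor contributes a positive amount to the right-hand side.

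\section{Conclusions}

The proposal of \cite{Sol} was that the 2-point function of the stress-energy tensor should reveal the irreversibility of four-dimensional flows. The spin-0 moment used there neither equals $\Delta a$ nor bounds it from below. Under assumptions (A) and (B), the spin-2 density does bound it, through (\ref{main}) in general and through (\ref{linear}) in a gapped theory. The a-theorem thus acquires an explicit remainder, which is strictly positive whenever $c(q)$ runs.

The ingredients added to the null energy proof of \cite{HM1,HMS} are the crossing relations (\ref{cross}), the formula (\ref{soft}) for the running central charge, and the flux inequality (\ref{flux}). The optimal constant in (\ref{main}) remains to be found.

\end{document}
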